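\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{natbib}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pcr}{\mathscr{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{\bf\Large The minimax rate for predicting unseen features and species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a feature allocation model each individual displays a finite set of features, and species sampling is the case of one feature per individual. Having observed $n$ individuals, we wish to predict how many new features $m$ further individuals will display. For $m\geq(1+\varepsilon)n$ we determine the minimax risk of this problem, up to constants that depend only on $\varepsilon$. The result is non-asymptotic, it allows for dependent features, and it holds for the class of populations whose accumulation curve lies below an arbitrary envelope. The rate is attained by an explicit linear estimator, and a data-driven version attains it under absolute loss for all envelopes at once. As a special case we obtain the exact order of the minimax mean squared error in Fisher's unseen species problem, namely $m^2(1+t^{-1}\log n)^{-3}(n^{-1}\log n)^{2/(1+t)}$ with $t=m/n$, uniformly in $t\geq1+\varepsilon$.
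\end{abstract}

\section{Introduction}\label{sec1}

A genome carries many variants, and a trap catches many species. Feature allocation models describe such data by recording, for the $i$-th individual, a binary sequence $Y_i=(Y_{i,j})_{j\geq1}$ whose $j$-th entry tells whether feature $j$ is present. We take the $Y_i$'s to be independent with a common unknown law $P$, and we set $p_j=\PP(Y_{1,j}=1)$. In the Bernoulli product model the entries of $Y_i$ are independent. In a species sampling model exactly one entry equals $1$.

Let $K_i$ be the number of distinct features displayed by the first $i$ individuals. The function $i\mapsto\E K_i$ is called the accumulation curve. Given $Y_1,\ldots,Y_n$, we study the prediction of
\[
U_{n,m}=K_{n+m}-K_n,
\]
and we write $t=m/n$ for the extrapolation ratio. For $m=1$ this is the missing mass problem, for which \citet{Aye19} proved that the Good--Turing estimator is rate optimal under the Bernoulli product model. They left the case $m>1$ as a direction for research. That case is the one needed to plan a survey or a sequencing study from a pilot sample (\citet{Ion09}, \citet{Col12}, \citet{Gra14} and \citet{Zou16}), because the planned study is usually several times larger than the pilot.

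For species the problem goes back to \citet{Fis43}. The estimator of \citet{Goo56} has the parametric rate when $t\leq1$, but its variance explodes when $t>1$. Building on \citet{Efr76}, \citet{Orl16} constructed estimators whose mean squared error, divided by $m^2$, is $O(n^{-\log_3(1+2/t)})$. They gave similar upper bounds for the Bernoulli product model, and they showed that prediction of species fails once $t$ is large compared to $\log n$. For fixed $t>1$, \citet{Pol19} found the optimal exponent by convex duality: the normalized minimax risk is $n^{-2/(1+t)}$ times a factor between $(\log n)^{-4}$ and $(\log n)^4$. We quote the lower bound as corrected by \citet{Eri26}, who also reduced the upper factor to $(\log n)^{-2+1/(1+t)}$ under Poisson sampling and extended the analysis to dependent sets of bounded size. In both works the estimator is the solution of an optimization problem. For a known number $K$ of independent binomial units, \citet{Zha26} recently showed that consistent extrapolation is possible exactly when $n+m=o(n\min\{n,\log K\})$, with risk bounds that match up to constant factors in the exponent. To the best of our knowledge, the exact order of the risk was not known in any of these models, even for a single fixed $t>1$.

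In this paper we determine that order whenever $t\geq1+\varepsilon$. We do so for every class of populations defined by an upper envelope $\Phi$ on the accumulation curve and a bound $\rho$ on the correlation between features. This covers the class of \citet{Aye19}, the class of all species distributions, populations with finitely many features, and populations whose accumulation curve grows at most like a power or a logarithm. The answer is a single explicit formula, with constants that do not depend on $n$, $m$, $\Phi$ or $\rho$. For Fisher's problem it reads
\begin{equation}\label{eq:fisher}
\inf_{\hat T}\sup_{P}\E(\hat T-U_{n,m})^2\asymp m^2\Big(1+\frac{\log n}{t}\Big)^{-3}\Big(\frac{\log n}{n}\Big)^{2/(1+t)} .
\end{equation}
The formula also shows that the exponent $2/(1+t)$ ceases to be correct when few individuals display very many features. Our estimator is given in closed form. Its only tuning parameter can be read from the observed accumulation curve, with no loss in the rate under absolute loss.

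Section \ref{sec2} introduces the estimator, states its optimality and specializes the result to species sampling. Section \ref{sec3} gives the data-driven version, and Section \ref{sec4} discusses what remains open. All proofs are in Appendix \ref{app}.

\section{An estimator for $U_{n,m}$}\label{sec2}

Throughout, $\varepsilon\in(0,1]$ is fixed, $n\geq1$, $m\geq(1+\varepsilon)n$ and $N=n+m$. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ depending only on $\varepsilon$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Let $X_{n,j}=\sum_{i\leq n}Y_{i,j}$, and let $K_{n,k}$ be the number of features with $X_{n,j}=k$.

An \emph{envelope} is a function $\Phi:[1,\infty)\to(0,\infty)$ such that $\Phi(x)$ is nondecreasing and $\Phi(x)/x$ is nonincreasing. Every accumulation curve $\sum_j(1-(1-p_j)^x)$ has these monotonicity properties. For $\rho\geq1$, let $\Pcr(\Phi,\rho)$ be the class of laws such that $\E K_i\leq\Phi(i)$ for all integers $i\geq1$ and
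\begin{equation}\label{eq:dep}
\Var\Big(\sum_j x_jY_{1,j}\Big)\leq\rho\sum_jx_j^2p_j(1-p_j)
\end{equation}
for all finitely supported real sequences $(x_j)$. Classes defined by an envelope on the probabilities themselves are used in universal coding (\citet{Bou09}).

Condition \eqref{eq:dep} bounds the norm of the correlation matrix of the features. The Bernoulli product model satisfies it with $\rho=1$. If no individual has more than $D$ features, it holds with $\rho=2D$; this follows from the Cauchy--Schwarz inequality applied to $\frac12\E(\sum_jx_j(Y_{1,j}-Y_{2,j}))^2$. The envelope $\Phi(x)=Wx$ amounts to the constraint $\sum_jp_j\leq W$ of \citet{Aye19}.

We now define the estimator. Write $p=\sin^2(\theta/2)$ with $\theta\in[0,\pi]$. Then
\begin{equation}\label{eq:cheb}
(1-p)^i=\sum_{|\ell|\leq i}\pi_i(\ell)\cos\ell\theta,\qquad \pi_i(\ell)=4^{-i}\binom{2i}{i+\ell},
\end{equation}
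so that $(1-p)^N=\sum_{\ell\geq0}a_\ell\cos\ell\theta$ with $a_0=\pi_N(0)$ and $a_\ell=2\pi_N(\ell)$ for $\ell\geq1$. The function $\cos\ell\theta$ is a Chebyshev polynomial of degree $\ell$ in $p$. For $\ell\leq n$, let $Q_\ell(k)$ be obtained from this polynomial by replacing each power $p^i$ with $\binom ki/\binom ni$. If $X$ is Binomial with parameters $(n,p)$, then $Q_\ell(X)$ is the unique unbiased estimator of $\cos\ell\theta$. Put $Q(k)=(Q_\ell(k))_{\ell\leq n}$, and define $z=(z_\ell)_{\ell\leq n}$ by
\[
z_0=z_1=1,\qquad z_{\ell+1}=\frac{n+\ell}{n-\ell}\,z_{\ell-1}.
\]

The function $I(x)=(1+x)\log(1+x)+(1-x)\log(1-x)$ increases from $0$ to $\log4$ on $[0,1]$. For each \emph{level} $\nu\in\{1,\ldots,n\}$, define $L_\nu\in(0,n]$ by
\[
nI(L_\nu/n)=\nu\log4 .
\]
If $L_\nu<\max\{5,\sqrt N\}$, we set $\hat U_\nu=0$. Otherwise let $s=2\lceil N/(10L_\nu)\rceil$, and let $d$ range over the two integers $\lfloor L_\nu\rfloor-1$ and $\lfloor L_\nu\rfloor$. Then $2s\leq4\lceil L_\nu/10\rceil\leq d\leq n$. With $\sum'$ denoting a sum over indices of the same parity as $d$, define for any sequence $x=(x_\ell)$
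\begin{align*}
A_d(x)&=\sideset{}{'}\sum_{0\leq\ell\leq d}a_\ell x_\ell+\sideset{}{'}\sum_{\ell>d}a_\ell\Big(x_d+\frac{\ell-d}{s}(x_d-x_{d-s})\Big),\\
\Delta_d(x)&=x_d-2x_{d-s}+x_{d-2s},
\end{align*}
and set $\kappa_d=A_d(z)/\Delta_d(z)$. We will see that $\Delta_d(z)>0$. The estimator is
\begin{equation}\label{eq:est}
\hat U_\nu=-\sum_{k=1}^nG(k)K_{n,k},\qquad G(k)=\sum_d\big\{A_d(Q(k))-\kappa_d\Delta_d(Q(k))\big\}.
\end{equation}

\subsection{Interpretation of $\hat U_\nu$}

The estimator \eqref{eq:est} has the form of the Good--Toulmin estimator, with $G(k)$ in place of $(-t)^k$, and $G(X)$ is a nearly unbiased estimator of $(1-p)^N$. The number $z_\ell$ measures the size of $Q_\ell$. The level $\nu$ retains frequencies up to $L_\nu$, for which $z_\ell\leq2^\nu$.

Truncating \eqref{eq:cheb} is a classical way to approximate a monomial (\citet{New76}), and \citet{Zha26} estimate the truncated series without bias. We make two corrections to this scheme. First, the frequencies above the cutoff are replaced by a linear extrapolation in $\ell$. The bias of a rare feature is then bounded by a multiple of its probability, which matters because there may be infinitely many such features. Second, the term $\kappa_d\Delta_d$ makes the coefficients orthogonal to $z$. As a result, only the increments of $Q_\ell/z_\ell$ need to be controlled at small counts. The main analytic step of the paper, Lemma \ref{lem:key}, bounds these increments with no polynomial or logarithmic loss. For earlier bounds on the numbers $Q_\ell(k)$, see \citet{Vin19} and \citet{Zha26}.

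\subsection{Optimality of $\hat U_\nu$}

For each level, set
\[
\lambda_\nu=\frac{L_\nu^2}{N},\qquad w_\nu^2=\frac{N}{1+\lambda_\nu},\qquad \tau_\nu=\frac{e^{-NI(L_\nu/N)}}{\sqrt{1+\lambda_\nu}} .
\]
Assume that $\Phi(n)\geq4\rho$, so that the envelope allows the sample to contain a few features. The optimal level and the rate are
\begin{equation}\label{eq:rate}
J=\max\{\nu\leq n:\ \Phi(n/\nu)\geq\rho4^\nu\},\qquad r=r(\Phi,\rho)=\tau_J\,\Phi(w_J^2).
\end{equation}

\begin{thm}\label{thm1}
There are constants $c,C>0$, depending only on $\varepsilon$, such that the following holds for all $n\geq1$, $m\geq(1+\varepsilon)n$, $\rho\geq1$ and all envelopes with $\Phi(n)\geq4\rho$.
\begin{itemize}
\item[i)] For every $P\in\Pcr(\Phi,\rho)$,
\[
\E(\hat U_J-U_{n,m})^2\leq Cr^2 .
\]
\item[ii)] For every estimator $\hat T$ based on $Y_1,\ldots,Y_n$, there is $P\in\Pcr(\Phi,\rho)$ such that
\[
\PP(|\hat T-U_{n,m}|\geq cr)\geq1/10 .
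\]
If $\rho=1$, then $P$ can be taken to be a Bernoulli product model.
\end{itemize}
\end{thm}

The two parts are proved in Appendices \ref{app:upper} and \ref{app:lower}. Together they show that the minimax risk is of order $r^2$ under squared loss and of order $r$ under absolute loss. They also settle the order of fixed-length prediction intervals. The interval $\hat U_J\pm x\sqrt C\,r$ has coverage at least $1-x^{-2}$ on the class, and no interval of half-length less than $cr$ has coverage above $9/10$. Since $r(\Phi,\rho)=\rho\,r(\Phi/\rho,1)$, the worst dependence allowed by \eqref{eq:dep} has the same effect as grouping the features into blocks of $\rho$ identical copies.

The next result evaluates the rate relative to $\Phi(N)$, which bounds $\E U_{n,m}$.

\begin{cor}\label{cor1}
Let $S=\Phi(n)/\rho\geq4$.
\begin{itemize}
\item[i)] If $\Phi(x)=Wx^\alpha$ with $\alpha\in[0,1]$, and $\log S\leq\sqrt n$, then
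\[
\frac{r^2}{\Phi(N)^2}\asymp\Big(1+\frac{\log S}{t}\Big)^{-1-2\alpha}\Big(\frac{(\log S)^\alpha}{S}\Big)^{2/(1+t)} .
\]
\item[ii)] For any envelopes, if $t$ is fixed and $n^{-1}\log S\to\beta\in(0,\infty]$ as $n\to\infty$, then
\[
\frac1n\log\frac{r}{\Phi(N)}\to-(1+t)\,I\Big(\frac{y}{1+t}\Big),\qquad\text{where } I(y)=\min\{\beta,\log4\}.
\]
\item[iii)] Along any sequence of problems, $r/\Phi(N)\to0$ if and only if $m=o(n\min\{n,\log S\})$.
\end{itemize}
\end{cor}

See Appendix \ref{app:species} for the proof. The class of \citet{Aye19} corresponds to $\alpha=1$ and $S=nW$. In part ii) the limit is strictly greater than $-\beta/(1+t)$, so that the relative error is polynomially larger than the value $S^{-1/(1+t)}$ suggested by the species problem. Once $J=n$, more features per individual do not reduce the order of the relative error at all. Part iii) shows that the horizons found by \citet{Orl16} and \citet{Zha26} are instances of a rule that holds for every envelope.

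\subsection{Connection to species sampling models}

Let $\mathscr S(\Phi)$ be the class of species sampling models with $\E K_i\leq\Phi(i)$ for all $i$. It is contained in $\Pcr(\Phi,2)$. Since $K_1=1$ for species, we normalize the envelope by $\Phi(1)=2$, which leaves room for one abundant species.

\begin{thm}\label{thm2}
Let $\Phi$ be an envelope with $\Phi(1)=2$ and $\Phi(n)\geq8$. Then both parts of Theorem \ref{thm1} hold with $\rho=2$ and with $\mathscr S(\Phi)$ in place of $\Pcr(\Phi,2)$. In particular, \eqref{eq:fisher} holds for all $n\geq4$ and $t\geq1+\varepsilon$, the supremum being over all discrete distributions.
\end{thm}

The proof is in Appendix \ref{app:species}. The sample sizes are fixed, not Poisson distributed. For fixed $t>1$, the factor left undetermined by \citet{Pol19} and \citet{Eri26} is therefore $(\log n)^{-3+2/(1+t)}$. An envelope only bounds the accumulation curve from above. If the tail of the population is assumed to be regularly varying, much longer horizons can be reached (\citet{Fav23}).

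\section{A data-driven choice of the level}\label{sec3}

An envelope is rarely available in applications. However, the level $J$ in \eqref{eq:rate} involves $\Phi$ only at sample sizes up to $n$, where the accumulation curve is observed. This suggests the rule
\[
\hat\nu=\max\{\nu\leq n:\ K_{\lceil n/\nu\rceil}\geq\rho4^\nu\},
\]
with $\hat\nu=1$ if the set is empty. The rule does not depend on $m$, and it uses the same data as the estimator.

\begin{thm}\label{thm3}
Let $m\geq(1+\varepsilon)n$ and $\rho\geq1$. For every envelope with $\Phi(n)\geq4\rho$ and every $P\in\Pcr(\Phi,\rho)$,
\[
\E|\hat U_{\hat\nu}-U_{n,m}|\lesssim r(\Phi,\rho).
\]
\end{thm}

See Appendix \ref{app:adapt} for the proof. By Theorem \ref{thm1} ii), the single estimator $\hat U_{\hat\nu}$ is rate optimal on all the classes $\Pcr(\Phi,\rho)$ simultaneously. In particular, when $\E K_n\geq4\rho$ we may take $\Phi$ to be the accumulation curve of $P$ itself. The error at $P$ is then within a constant of the best guarantee over the populations whose curve lies below that of $P$.

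\section{Concluding Remarks}\label{sec4}

We have found the order of the minimax risk for predicting new features and species beyond the Good--Toulmin range, together with an explicit and adaptive estimator that attains it. We have not optimized the constants, and we make no claim about numerical performance in small samples. Three questions remain: i) the transition $m/n\to1$, where our constants deteriorate and which our theorems do not cover; ii) adaptation to the dependence parameter $\rho$, which we take as known; iii) the use of these predictions in the sequential stopping problem posed by \citet{Aye19}.

\appendix

\section{Appendix - Proofs}\label{app}

We abbreviate $U=U_{n,m}$ and $f(p)=(1-p)^n-(1-p)^N$, so that $\E U=\sum_jf(p_j)$. We also set $\delta=1-2n/N\geq\varepsilon/3$. Note that $N\geq3$.

\subsection{Preliminary results}

Since $I(x)=\sum_{i\geq1}x^{2i}/(i(2i-1))$, we have $x^2\leq I(x)\leq x^2\log4$. The derivative $I'(x)=\log\frac{1+x}{1-x}$ is convex, vanishes at $0$ and is at least $2x$. Therefore
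\begin{gather}
2I'(x/N)\leq(1-\delta)I'(x/n)\quad\text{for }0\leq x<n,\label{eq:Iprime}\\
n\nu\leq L_\nu^2\leq2n\nu,\qquad\lambda_\nu\leq\nu,\qquad w_\nu^2\geq n/\nu .\label{eq:L}
\end{gather}
The definition of $J$ and the inequality $\Phi(2x)\leq2\Phi(x)$ give
\begin{equation}\label{eq:J}
\rho4^J\leq\Phi(n/J)\leq\Phi(w_J^2),\qquad\text{and}\qquad\Phi(n/J)<8\rho4^J\ \text{ if }J<n .
\end{equation}
Integrating \eqref{eq:Iprime} gives $2NI(L_J/N)\leq(1-\delta)J\log4$. Since $\Phi(N)\leq(1+\lambda_J)\Phi(w_J^2)$, it follows that
\begin{equation}\label{eq:noise}
\frac{r^2}{\Phi(N)}\geq\frac{\Phi(w_J^2)}{4^J}\cdot\frac{4^{\delta J}}{(1+J)^2}\gtrsim\rho .
\end{equation}
Put $r_\nu=\tau_\nu\Phi(w_\nu^2)$. Both $\tau_\nu$ and $r_\nu$ decrease with $\nu$. If $\nu=J-i\geq1$ with $i\geq0$, then $J/\nu\leq1+i$, and integrating \eqref{eq:Iprime} over $[L_\nu,L_J]$ gives
\begin{equation}\label{eq:levels}
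\tau_\nu\lesssim(1+i)^{1/2}2^{(1-\delta)i}\tau_J,\qquad r_\nu\lesssim(1+i)^{3/2}2^{(1-\delta)i}r\lesssim2^ir .
\end{equation}
For $x\geq1$ we have $\min\{1,xp\}\lesssim1-(1-p)^{\lceil x\rceil}$. Hence, on $\Pcr(\Phi,\rho)$,
\begin{equation}\label{eq:sum}
\sum_j\min\{1,xp_j\}\lesssim\Phi(x).
\end{equation}
Finally, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\pi_N(\ell)\asymp N^{-1/2}e^{-NI(\ell/N)}\qquad\text{for }0\leq\ell\leq3N/4 .
\end{equation}

In the upper bounds, dependence between features enters only through the next lemma.

\begin{lemma}\label{lem:var}
Assume \eqref{eq:dep}. For each $j$, let $F_j$ be a function of $Y_{1,j},\ldots,Y_{N,j}$, and suppose that $\sum_j\E|F_j|<\infty$. Then $\Var(\sum_jF_j)\leq\rho\sum_j\Var(F_j)$. In particular, $\Var(K_i)\leq\rho\E K_i$ for $i\leq N$, and $\Var(U)\leq\rho\E U$.
\end{lemma}

\begin{proof}
By Fatou's lemma it is enough to treat finite sums. The conditional expectation $\E(F_j\mid Y_1,\ldots,Y_i)$ is an affine function of the binary variable $Y_{i,j}$. The $i$-th martingale increment of $F_j$ is therefore $x_{i,j}(Y_{i,j}-p_j)$, where $x_{i,j}$ depends only on $Y_1,\ldots,Y_{i-1}$. Apply \eqref{eq:dep} conditionally on these variables, take expectations and sum over $i$.
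\end{proof}

\subsection{Bounds for the estimators $Q_\ell$}

For a function $g$ of $\theta$, let $\av g=\pi^{-1}\int_0^\pi g\,\D\theta$ and $\hat g_\ell=\av{g\cos\ell\theta}$. Put
\[
B_k=\binom nkp^k(1-p)^{n-k},\qquad\beta_k=\av{B_k},\qquad E_kg=\av{B_kg}/\beta_k .
\]
Thus $E_k$ is the posterior expectation given $X=k$ when $\theta$ is uniform, and under $E_k$ the variable $p$ is Beta$(k+\frac12,n-k+\frac12)$. Let $\gamma_\ell=n!^2/((n-\ell)!(n+\ell)!)$. The following diagonalization is classical, and the $Q_\ell$'s are Hahn polynomials. See \citet{Dia08}, and see \citet{Lee26} for the use of its Legendre version in binomial mixtures. We include the short proof.

\begin{lemma}\label{lem:svd}
We have $E_k\cos\ell\theta=\gamma_\ell Q_\ell(k)$ for $0\leq\ell\leq n$, and $E_k\cos\ell\theta=0$ for $\ell>n$. For every even trigonometric polynomial $g$,
\[
\sum_{k=0}^n\beta_k(E_kg)^2=\sum_{|\ell|\leq n}\gamma_{|\ell|}\,\hat g_\ell^{\,2}.
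\]
\end{lemma}

\begin{proof}
The operator $Tg=\sum_kB_kE_kg$ is self-adjoint for $\av{\cdot}$, and its range consists of polynomials in $p$ of degree at most $n$. Since $E_kp^\ell=\prod_{0\leq i<\ell}(k+\frac12+i)/(n+1+i)$, for $\ell\leq n$ the polynomial $Tp^\ell$ has leading term $\gamma_\ell p^\ell$. The orthogonal polynomials $\cos\ell\theta$ are therefore eigenfunctions of $T$, with eigenvalue $\gamma_\ell$ if $\ell\leq n$ and $0$ if $\ell>n$. The first two claims follow from the linear independence of the $B_k$'s. Both sides of the last identity equal $\av{g\,Tg}$.
\end{proof}

\begin{lemma}\label{lem:key}
Fix $0\leq k\leq n$, and let $u_\ell=Q_\ell(k)/z_\ell$ and $\xi_k=2\sqrt{k(n-k)}/n$. Then, with absolute constants,
\begin{itemize}
\item[i)] $|u_{\ell+1}-u_{\ell-1}|\lesssim\xi_k+n^{-1/2}$ for $1\leq\ell\leq n-1$;
\item[ii)] $|u_\ell|\lesssim1$ for $0\leq\ell\leq n\xi_k/3$.
\end{itemize}
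\end{lemma}

\begin{proof}
Let $g=B_k/(\pi\beta_k)$. This is a probability density on $[0,\pi]$ and an even trigonometric polynomial. With $\omega_\ell=1/(\gamma_\ell z_\ell)$, Lemma \ref{lem:svd} gives $u_\ell=\frac12\omega_\ell\int_{-\pi}^\pi g(\theta)e^{\ii\ell\theta}\D\theta$. We have $\omega_0=1$, $\omega_1\leq2$ and
\[
\frac{\omega_{\ell+1}}{\omega_{\ell-1}}=\frac{n+1+\ell}{n+1-\ell}=e^{2h(\ell)},\qquad h(x)=\artanh\frac{x}{n+1}.
\]
Fix $1\leq\ell\leq n-1$, and put $\eta=h(\ell)$ and $\Omega=\omega_{\ell-1}e^{-(\ell-1)\eta}=\omega_{\ell+1}e^{-(\ell+1)\eta}$. Shifting the contour by $\ii\eta$ gives
\begin{equation}\label{eq:shift}
u_{\ell\pm1}=\frac\Omega2\int_{-\pi}^\pi g(\theta+\ii\eta)e^{\ii(\ell\pm1)\theta}\D\theta .
\end{equation}

We first show that $\Omega\cosh^{n+1}\eta\leq e$. Since $\ell\eta-(n+1)\log\cosh\eta=\int_0^\ell h$,
\[
\log(\Omega\cosh^{n+1}\eta)=\log\omega_{\ell-1}+h(\ell)-\int_0^\ell h .
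\]
If $\ell$ is even, $\log\omega_{\ell-1}+h(\ell)$ is $\log\omega_1$ plus the trapezoidal sum of step $2$ for $\int_0^\ell h$. If $\ell$ is odd, it is $h(1)$ plus the trapezoidal sum for $\int_1^\ell h$. Both $\log\omega_1$ and $h(1)$ are at most $\log2$. As $h$ is convex, the trapezoidal error is at most $\frac12\int_0^\ell h''\leq\frac12h'(\ell)\leq\frac14$. The claim follows because $\log2+\frac14<1$.

At the point $\theta+\ii\eta$ we have $|p|=(\cosh\eta-\cos\theta)/2$ and $|1-p|=(\cosh\eta+\cos\theta)/2$. Let $\sigma=\tanh\eta=\ell/(n+1)$, and substitute $\cos\theta=\cosh\eta\cos\zeta$. This maps $(0,\pi)$ onto $\{\zeta\in(0,\pi):\sin\zeta>\sigma\}$, and
\[
|g(\pm\theta+\ii\eta)|=g(\zeta)\cosh^n\eta,\qquad\sin\theta\,\D\theta=\cosh\eta\sin\zeta\,\D\zeta,\qquad\D\theta=\frac{\sin\zeta\,\D\zeta}{\sqrt{\sin^2\zeta-\sigma^2}} .
\]
Subtracting the two identities in \eqref{eq:shift}, we obtain
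\[
|u_{\ell+1}-u_{\ell-1}|\leq2\Omega\int_0^\pi|g(\theta+\ii\eta)|\sin\theta\,\D\theta\leq2e\,E_k\sin\theta .
\]
Since $E_k\sin^2\theta=4E_k[p(1-p)]\leq\xi_k^2+2/n$, this proves i).

For ii), note that $|u_0|,|u_1|\leq1$. It remains to bound $u_{\ell+1}$ when $\ell\geq1$ and $\sigma\leq\xi_k/3$. By \eqref{eq:shift},
\[
|u_{\ell+1}|\leq e\int_{\sin\zeta>\sigma}g(\zeta)\frac{\sin\zeta}{\sqrt{\sin^2\zeta-\sigma^2}}\,\D\zeta .
\]
The set $\{\sin\zeta>2\sigma\}$ contributes at most $2/\sqrt3$ to the integral. The density $g$ is unimodal, and the sine of its mode is $\xi_k\geq3\sigma$. Every point with $\sin\zeta\leq2\sigma$ is thus at distance at least $\sigma$ from the mode, so that $g(\zeta)\leq1/\sigma$ there. At such points we also have $|\cos\zeta|\geq\sqrt5/3$, because $\sigma\leq1/3$. The rest of the integral is therefore $\lesssim\sigma^{-1}\int_\sigma^{2\sigma}x(x^2-\sigma^2)^{-1/2}\D x=\sqrt3$.
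\end{proof}

\subsection{Proof of Theorem \ref{thm1}, part i)}\label{app:upper}

\begin{prop}\label{prop:bv}
For every level $\nu$ and every $P\in\Pcr(\Phi,\rho)$,
\[
|\E\hat U_\nu-\E U|\lesssim r_\nu,\qquad\Var(\hat U_\nu)\lesssim\sigma_\nu^2:=\rho\,4^\nu\tau_\nu^2\,\Phi(n/\nu).
\]
\end{prop}

\begin{proof}
We drop the index $\nu$ from $L$, $\lambda$, $w$ and $\tau$. If $L<\max\{5,\sqrt N\}$, then $\hat U_\nu=0$ and $\lambda\leq9$. In that case $r_\nu\asymp\Phi(N)\geq\E U$, and we are done. Otherwise $\lambda\geq1$, $L/2\leq d\leq L$ and $s\asymp N/L\asymp w$. Put $y=L/n$, so that $ys\geq2/5$.

\emph{The coefficients.} By \eqref{eq:stirling} and $|d-L|\leq2$, we have $sa_d\asymp\tau$. For $d\leq\ell\leq N$ we have $a_{\ell+1}/a_\ell=(N-\ell)/(N+\ell+1)\leq e^{-d/N}$. Therefore
\begin{equation}\label{eq:tail}
\sum_{\ell>d}a_\ell\Big(1+\frac{\ell-d}s\Big)^2\lesssim sa_d\lesssim\tau .
\end{equation}
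Next, $\log(z_{i+1}/z_{i-1})=I'(i/n)$ for $1\leq i<n$. This quantity increases with $i$, and by convexity it lies between $2i/n$ and $\frac12\int_{i-1}^{i+1}I'(x/n)\D x$. Hence, for $\ell\leq d$ of the same parity as $d$,
\begin{equation}\label{eq:z}
z_d\leq2^\nu,\qquad z_{d-s}^2\leq z_dz_{d-2s},\qquad\frac{z_\ell}{z_d}\leq e^{-(d^2-\ell^2)/(2n)}\leq e^{-y(d-\ell)/4}.
\end{equation}
By \eqref{eq:Iprime},
\[
\frac{a_{i-1}}{a_{i+1}}\leq\Big(\frac{N+i}{N-i}\Big)^2\leq\Big(\frac{z_{i+1}}{z_{i-1}}\Big)^{1-\delta},
\]
and so, for the same values of $\ell$,
\begin{equation}\label{eq:az}
a_\ell z_\ell\leq a_dz_d\,(z_\ell/z_d)^\delta\leq a_dz_d\,e^{-\delta y(d-\ell)/4}.
\end{equation}
As $a_d/y\lesssim\tau$, the bounds \eqref{eq:tail} and \eqref{eq:az} give $|A_d(z)|\lesssim\tau z_d$. By \eqref{eq:z}, $\Delta_d(z)\geq(\sqrt{z_d}-\sqrt{z_{d-2s}})^2\gtrsim z_d$. Thus $|\kappa_d|\lesssim\tau$.

\emph{The bias.} Since $Q_\ell(0)=1$ for all $\ell$, we have $G(0)=\sum_\ell a_\ell=1$. Hence $\hat U_\nu=\sum_j(\mathbb I\{X_{n,j}=0\}-G(X_{n,j}))$. With $x_\ell=\cos\ell\theta$, a feature of probability $p$ contributes to the bias the amount
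\[
(1-p)^N-\E G(X)=\sum_d\bigg\{\sideset{}{'}\sum_{\ell>d}a_\ell\Big(x_\ell-x_d-\frac{\ell-d}s(x_d-x_{d-s})\Big)+\kappa_d\Delta_d(x)\bigg\}.
\]
As a function of the real variable $\ell$, $x_\ell$ is bounded by $1$, and its second derivative is bounded by $\theta^2\leq\pi^2p$. The factor multiplying $a_\ell$ is therefore $\lesssim(1+(\ell-d)/s)^2\min\{1,s^2p\}$ in absolute value, and $|\Delta_d(x)|\lesssim\min\{1,s^2p\}$. By \eqref{eq:tail}, the absolute contribution is $\lesssim\tau\min\{1,w^2p\}$. Summing over the features with \eqref{eq:sum} proves the first bound.

\emph{The variance.} Write $A_d(x)-\kappa_d\Delta_d(x)=\sum'_{\ell\leq d}c_\ell x_\ell$. Then $c_\ell=a_\ell$, except for an additional term of size $O(\tau)$ at $\ell\in\{d,d-s,d-2s\}$. By the choice of $\kappa_d$, and by \eqref{eq:z} and \eqref{eq:az},
\[
\sideset{}{'}\sum c_\ell z_\ell=0,\qquad\sideset{}{'}\sum|c_\ell|z_\ell\lesssim2^\nu\tau,\qquad\sideset{}{'}\sum|c_\ell|z_\ell(d-\ell)\lesssim2^\nu\tau/y .
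\]
The first relation gives $\sum'c_\ell Q_\ell(k)=\sum'c_\ell z_\ell(u_\ell-u_d)$. The third relation and Lemma \ref{lem:key} i) then give
\[
|G(k)|\lesssim2^\nu\tau\,(\xi_k+n^{-1/2})/y .
\]
Since $y^2\geq\nu/n$, the right-hand side is $\lesssim2^\nu\tau\sqrt{k/\nu}$ for $k\geq1$, and it is $\lesssim2^\nu\tau$ when $\xi_k<3y$. When $\xi_k\geq3y$, the second relation and Lemma \ref{lem:key} ii) give $|G(k)|\lesssim2^\nu\tau$ as well. Thus $G(k)^2\lesssim4^\nu\tau^2\min\{1,k/\nu\}$ for all $k\geq1$. By Lemma \ref{lem:var} and Jensen's inequality,
\[
\Var(\hat U_\nu)\lesssim\rho\,4^\nu\tau^2\sum_j\min\{1,np_j/\nu\},
\]
and \eqref{eq:sum} completes the proof.
\end{proof}

By \eqref{eq:J} we have $\sigma_J\leq r$. By Lemma \ref{lem:var} and \eqref{eq:noise}, $\Var(U)\leq\rho\Phi(N)\lesssim r^2$. Part i) of Theorem \ref{thm1} now follows from Proposition \ref{prop:bv} with $\nu=J$. \qed

\subsection{Proof of Theorem \ref{thm1}, part ii)}\label{app:lower}

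As in \citet{Pol19}, we apply Le Cam's method to two product priors. Our priors differ by a Jackson kernel modulated just above the frequency $L_J$. In this subsection $L$, $w$ and $\tau$ refer to the level $J$, and $y=L/n$. By \eqref{eq:L}, $J/n\leq y^2\leq2J/n$ and $yw\geq1$. Let
\[
v=\frac{y^3}{(y^2+p)^2},\qquad\text{so that}\qquad\av v+\frac nJ\av{pv}\lesssim1 .
\]

\begin{lemma}\label{lem:phi}
There is an even trigonometric polynomial $\varphi$ such that
\[
\av{|\varphi|}+w^2\av{p|\varphi|}\lesssim1,\qquad|\av{f\varphi}|\gtrsim\tau,\qquad\sum_{k=0}^n\beta_k\frac{(E_k\varphi)^2}{E_kv}\lesssim4^{-J}e^{-2yw}\,\mathbb I\{J<n\}.
\]
\end{lemma}

\begin{proof}
If $N<700$, take $\varphi=\cos(n+1)\theta$. Then $w\lesssim1$, $|\av{f\varphi}|=\pi_N(n+1)\gtrsim1$ and $E_k\varphi=0$ for all $k$. Now suppose that $N\geq700$. Let $b=\lceil w\rceil$ and
\[
\varphi(\theta)=\frac1{b^3}\Big(\frac{\sin(b\theta/2)}{\sin(\theta/2)}\Big)^4\cos\big((\lceil L\rceil+4b)\theta\big).
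\]
Since $|\varphi|\lesssim\min\{b,b^{-3}\theta^{-4}\}$, we have $\av{\theta^i|\varphi|}\lesssim w^{-i}$ for $i=0,1,2$. This gives the first bound. The coefficients $\hat\varphi_\ell$, $\ell\in\mathbb Z$, are nonnegative, they sum to $\varphi(0)=b$, and they vanish unless $L+2b+1\leq|\ell|\leq L+6b-1$.

Let $\ell>0$ be such a frequency. The inequality $(1+x^2)^{-1/2}\geq1-x/2$, with $x=L/\sqrt N$, gives $\ell\geq L+2w\geq2\sqrt N$. If $\ell\leq n<i\leq N$, then
\[
\frac{\pi_{i-1}(\ell)}{\pi_i(\ell)}=1-\frac{\ell^2-i/2}{i^2-i/2}\leq1-\frac3N .
\]
As $m\geq N/2$, we get $\pi_n(\ell)\leq\pi_N(\ell)/2$, and this is trivially true if $\ell>n$. Moreover, $w\leq\min\{\sqrt N,N/L\}$. Hence $\ell\leq3N/4$ and $NI(\ell/N)-NI(L/N)\lesssim w(L+w)/N\lesssim1$. By \eqref{eq:cheb} and \eqref{eq:stirling},
\[
-\av{f\varphi}=\sum_{\ell\in\mathbb Z}\hat\varphi_\ell\big(\pi_N(\ell)-\pi_n(\ell)\big)\gtrsim wN^{-1/2}e^{-NI(L/N)}=\tau .
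\]

For the last bound, let $\bar p_k=E_kp=(k+\frac12)/(n+1)$. Jensen's inequality gives $E_kv\geq y^3/(y^2+\bar p_k)^2$. Differentiating in $\theta$, we find $(B_k\sin\theta)'=2(n+1)(\bar p_k-p)B_k$. An integration by parts then shows that
\[
(y^2+\bar p_k)E_k\varphi=E_k\psi,\qquad\text{where}\quad\psi=(y^2+p)\varphi-\frac{(\varphi\sin\theta)'-\varphi\cos\theta}{2(n+1)} .
\]
The frequencies of $\psi$ satisfy $L+2b\leq|\ell|\leq L+6b$, and the moment bounds on $\varphi$ give
\[
|\hat\psi_\ell|\lesssim y^2+\frac1{w^2}+\frac{L+w}{nw}\lesssim y^2 .
\]
By Lemma \ref{lem:svd}, the sum to be bounded is $\lesssim y\sum_{L+2b\leq\ell\leq n}\gamma_\ell$. If $J=n$, then $L=n$ and this sum is empty. Otherwise, for $\ell$ in this range,
\[
\gamma_\ell=\prod_{i=1}^\ell\frac{n-i+1}{n+i}\leq\exp\Big(-\sum_{i=1}^{\ell-1}I'(i/n)\Big)\leq e^{-nI((\ell-1)/n)}\leq4^{-J}e^{-2y(\ell-1-L)} .
\]
Summing the geometric series completes the proof.
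\end{proof}

\begin{prop}\label{prop:lower}
Let $\rho=1$. There are constants $c,C_0>0$ with the following property. If $r^2\geq C_0\Phi(N)$, then for every possibly randomized estimator $\hat T$ there is a Bernoulli product model such that $\E K_i\leq\Phi(i)/100$ for all $i$, and $\PP(|\hat T-U|\geq cr)\geq1/5$.
\end{prop}

\begin{proof}
Let $x_1=n/J$ and $x_2=w^2$. For a small constant $c_0>0$, define the nonnegative functions
\[
g_1^\pm=c_0\Phi(x_1)v,\qquad g_2^\pm=c_0\Phi(x_2)(|\varphi|\pm\varphi),\qquad g^\pm=g_1^\pm+g_2^\pm .
\]
For each sign we define a prior on $Z$ features, where $Z$ is large. Independently for each feature, with probability $g_q^\pm(\theta)\D\theta/(\pi Z)$ we assign to it the type $q\in\{1,2\}$ and the probability $\sin^2(\theta/2)$. With the remaining probability we assign to it the probability $0$. Let $\PP_\pm$ be the joint law of the population and the samples.

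\emph{The envelope.} Let $V_q$ be the sum of $1+x_qp_j$ over the features of type $q$. Its prior mean is $\av{(1+x_qp)g_q^\pm}\lesssim c_0\Phi(x_q)$. If $c_0$ is small, Markov's inequality shows that with probability at least $9/10$ we have $V_q\leq\Phi(x_q)/200$ for both types. On this event, the accumulation curve of the population at $i$ is at most
\[
\sum_j\min\{1,ip_j\}\leq\sum_{q=1}^2V_q\min\{1,i/x_q\}\leq\Phi(i)/100 .
\]

\emph{The data.} The counts $X_{n,j}$ are sufficient. Under $\PP_\pm$ they are independent and identically distributed, and they take the value $k\geq1$ with probability $\mu_k^\pm/Z$, where $\mu_k^\pm=\beta_kE_kg^\pm$. The squared Hellinger distance is subadditive over products, and the value $k=0$ contributes $O(Z^{-2})$ for each feature. Up to a term that vanishes as $Z\to\infty$, the squared Hellinger distance between the two laws of the data is therefore at most
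\[
\sum_{k=1}^n\frac{(\mu_k^+-\mu_k^-)^2}{\mu_k^++\mu_k^-}\leq\frac{2c_0\Phi(x_2)^2}{\Phi(x_1)}\sum_{k=0}^n\beta_k\frac{(E_k\varphi)^2}{E_kv}\lesssim c_0\frac{\Phi(x_2)^2}{\Phi(x_1)^2}e^{-2yw}\lesssim c_0 .
\]
Here we used Lemma \ref{lem:phi}, then \eqref{eq:J}, and finally $\Phi(x_2)/\Phi(x_1)\leq x_2/x_1\leq(yw)^2$. We fix $c_0$ small and then $Z$ large, so that the total variation distance is at most $1/5$.

\emph{The target.} Under $\PP_\pm$, the variable $U$ is Binomial with mean $M_\pm=\av{fg^\pm}\lesssim\Phi(N)$. By Lemma \ref{lem:phi},
\[
|M_+-M_-|=2c_0\Phi(w^2)|\av{f\varphi}|\geq4cr
\]
for a constant $c>0$. If $C_0$ is large, Chebyshev's inequality gives $\PP_\pm(|U-M_\pm|\geq cr)\leq1/10$.

The two events $\{|\hat T-M_\pm|<2cr\}$ are disjoint. Hence $\PP_\pm(|\hat T-M_\pm|\geq2cr)\geq2/5$ for one of the signs. For that sign, with probability at least $2/5-1/10-1/10=1/5$, the population satisfies the required bound and $|\hat T-U|\geq cr$. Conditioning on the population gives the result.
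\end{proof}

Suppose now that $\rho=1$ and $r^2<C_0\Phi(N)$. By \eqref{eq:noise} and \eqref{eq:J}, we have $J\lesssim1$ and $\Phi(w^2)\lesssim1$, so that $r\lesssim1$. Consider the population with a single feature, of probability $1/N$. It belongs to the class, because $\E K_i\leq\min\{1,i/n\}\leq\Phi(i)$. Each of the events $\{X_{n,1}=0,U=0\}$ and $\{X_{n,1}=0,U=1\}$ has probability at least $1/6$, and the data are the same on both. Therefore
\begin{equation}\label{eq:trivial}
\PP(|\hat T-U|\geq1/2)\geq1/6 .
\end{equation}
Together with Proposition \ref{prop:lower}, this proves part ii) for $\rho=1$.

For general $\rho$ we replicate features, a device also used by \citet{Eri26}. Take a Bernoulli product model in $\Pcr(\Phi/\rho,1)$ and replace each feature by $\lfloor\rho\rfloor$ identical copies. By the Cauchy--Schwarz inequality, the new law belongs to $\Pcr(\Phi,\rho)$. The data carry the same information as before, while $U$ is multiplied by $\lfloor\rho\rfloor\geq\rho/2$. Since $r(\Phi,\rho)=\rho\,r(\Phi/\rho,1)$, the result follows from the case $\rho=1$. \qed

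\subsection{Proofs of Corollary \ref{cor1} and Theorem \ref{thm2}}\label{app:species}

\begin{proof}[Proof of Corollary \ref{cor1}]
By \eqref{eq:J} we have $4^J\leq S$, and $S<8J4^J$ if $J<n$. Hence $J\asymp\min\{n,\log S\}$, and $\lambda_J\asymp J/t$ by \eqref{eq:L}.

In case i), $J<\sqrt n$. Then \eqref{eq:J} gives $4^J\asymp SJ^{-\alpha}\asymp S(\log S)^{-\alpha}$. Since $I(x)=x^2+O(x^4)$,
\[
NI(L_J/N)=\frac{J\log4}{1+t}+O(J^2/n)=\frac{J\log4}{1+t}+O(1).
\]
Substituting these estimates in $r^2=\Phi(N)^2(1+\lambda_J)^{-1-2\alpha}e^{-2NI(L_J/N)}$ proves i).

For any envelope, $\tau_J/(1+\lambda_J)\leq r/\Phi(N)\leq\tau_J$. In case ii), $(J/n)\log4\to\min\{\beta,\log4\}$, so that $L_J/n\to y$, and the limit follows because $\lambda_J\leq n$. Finally, $\lambda_J\leq NI(L_J/N)\leq2\lambda_J$. Thus $r/\Phi(N)\to0$ if and only if $\lambda_J\to\infty$, which is iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
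The upper bound follows from $\mathscr S(\Phi)\subset\Pcr(\Phi,2)$. Passing from $\rho=1$ to $\rho=2$ lowers $J$ by at most one, so $r(\Phi,2)\lesssim r(\Phi,1)$ by \eqref{eq:levels}. It is therefore enough to prove the lower bound with $r=r(\Phi,1)$. If $r^2<C_0\Phi(N)$, then $r\lesssim1$, and the argument for \eqref{eq:trivial} applies to two species with probabilities $1/N$ and $1-1/N$.

Otherwise, consider any Bernoulli product model with $\E K_i\leq\Phi(i)/100$ for all $i$. Its total mass $W=\sum_jp_j$ is at most $1/50$. Associate with it the species distribution that has the probabilities $p_j$ and one extra species of probability $1-W$. The accumulation curve of this distribution is at most $1+\Phi(i)/100\leq\Phi(i)$, so it belongs to $\mathscr S(\Phi)$.

The total variation distance between the Binomial$(i,p)$ and Poisson$(ip)$ laws is at most $p$ (\citet{Bar84}). Hence, in either model, the counts of the labels $j$ among $i$ individuals are within distance $W$ of independent Poisson$(ip_j)$ variables. In the product model this follows by applying the bound to each $j$. In the species model it follows by applying the bound to the total count, since the conditional laws given the total agree. Using this for $i=n$ and $i=m$, we can couple the two models so that all past and future counts agree with probability at least $1-4W$. The extra species appears among the first $n$ individuals with probability at least $1-W$. When both events occur, the two values of $U$ agree.

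By sufficiency, an estimator in the species model is a randomized function of the counts of the labels $j$. It thus defines an estimator in the product model, with arbitrary values when the counts sum to more than $n$. Proposition \ref{prop:lower} and the coupling give a distribution in $\mathscr S(\Phi)$ for which $\PP(|\hat T-U|\geq cr)\geq1/5-5W\geq1/10$.

For $\Phi(x)=2x$, the class $\mathscr S(\Phi)$ contains all discrete distributions, and $S=n\leq e^{\sqrt n}$. Corollary \ref{cor1} i) with $\alpha=1$ then gives \eqref{eq:fisher}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}\label{app:adapt}

Fix $P\in\Pcr(\Phi,\rho)$, and let
\[
\Phi_P(x)=\sum_j\big(1-(1-p_j)^x\big),\qquad\Phi_0(x)=\max\big\{\Phi_P(x),\,4\rho\min\{1,x/n\}\big\}.
\]
Then $\Phi_0$ is an envelope, $\Phi_0(n)\geq4\rho$, and $P\in\Pcr(\Phi_0,\rho)\subset\Pcr(\Phi,\rho)$. By Theorem \ref{thm1}, this inclusion implies $r(\Phi_0,\rho)\lesssim r(\Phi,\rho)$. We may therefore assume that $\Phi=\Phi_0$. Proposition \ref{prop:bv} and the Cauchy--Schwarz inequality give
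\begin{equation}\label{eq:adapt}
\E|\hat U_{\hat\nu}-U|\lesssim\sqrt{\Var(U)}+\sum_{\nu}r_\nu\PP(\hat\nu=\nu)+\sum_\nu\sigma_\nu\sqrt{\PP(\hat\nu=\nu)} .
\end{equation}
We have already seen that the first term is $\lesssim r$ and that $\sigma_J\leq r$.

Consider the first sum. By \eqref{eq:levels}, $r_\nu\lesssim r$ for $\nu\geq J-1$, and $r_\nu\lesssim2^Jr$ for every $\nu$. Levels below $J-1$ exist only if $J\geq3$. In that case $\Phi_0(n/J)\geq\rho4^J>4\rho$, and hence $\Phi_P(n/J)\geq\rho4^J$. The mean of $K_{\lceil n/(J-1)\rceil}$ is then at least $\rho4^J$. By Lemma \ref{lem:var} and Chebyshev's inequality,
\[
\PP(\hat\nu<J-1)\leq\PP\big(K_{\lceil n/(J-1)\rceil}<\rho4^{J-1}\big)\lesssim4^{-J}.
\]
The first sum is therefore $\lesssim r$.

Consider the second sum. For $\nu=J-i$ with $i\geq0$, we have $\Phi(n/\nu)\leq(1+i)\Phi(n/J)$, and \eqref{eq:levels} gives $\sigma_\nu\lesssim(1+i)2^{-\delta i}r$. These terms sum to $O(r)$. For $\nu=J+i$ with $i\geq1$, we have $\sigma_\nu\leq2^ir$ and
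\[
\E K_{\lceil n/\nu\rceil}\leq2\Phi\big(n/(J+1)\big)<8\rho4^J .
\]
Lemma \ref{lem:var} then gives $\E K_{\lceil n/\nu\rceil}^2\lesssim\rho^216^J$, so that $\PP(\hat\nu=\nu)\lesssim16^{-i}$ by Markov's inequality. The corresponding term in \eqref{eq:adapt} is $\lesssim2^{-i}r$. Summing over $i$ completes the proof. \qed

\end{document}
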